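# Global well-posedness of the compressible Euler-alignment system in critical $L^p$ Besov spaces for every finite $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Miao, Tan and Xue proved that the compressible Euler system with singular alignment of order $1<\alpha<2$ is globally well posed in dimension $N\ge2$ for data that are small in a critical $L^2$ Besov space. We prove global existence, uniqueness, continuous dependence and decay in every dimension $N\ge1$. Critical regularity is required only in the $L^p$ scale, for any $2\le p<\infty$. The key is to prescribe the initial momentum. If the initial velocity is prescribed instead, the result holds exactly when $p<2N/(\alpha-1)$.

## 1. Introduction and results

Let $1<\alpha<2$, and put $\beta=\alpha-1$ and $\omega=2-\alpha$. On $\mathbb R^N$ we consider

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}m=0,\qquad m=\rho u,\\
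&\partial_tm+\operatorname{div}(m\otimes u)+\nabla P(\rho)=-\rho(x)\int\phi(x-y)\,(u(x)-u(y))\,\rho(y)\,dy,
\end{aligned}\tag{1}
$$

where $\phi(x)=c|x|^{-N-\alpha}$ with $c>0$. The pressure is real analytic near $1$ with $P'(1)>0$, for example $P=\kappa\rho^\gamma$. After rescaling $t,x,u$, we may assume that $P'(1)=1$ and that $\phi$ is the kernel of $\Lambda^\alpha=(-\Delta)^{\alpha/2}$. We write $a=\rho-1$.

### 1.1. Previous results

**Theorem A** (Bai–Miao–Tan–Xue [1, Theorem 1.1]). *Let $N\ge2$ and $P=\kappa\rho^\gamma$, $\gamma\geq1$. If*

$$a_0\in\dot B^{N/2-\beta}_{2,1}\cap\dot B^{N/2}_{2,1},\qquad u_0\in\dot B^{N/2-\beta}_{2,1}\tag{2}$$

*have small norms, then (1) has a unique global solution with*

$$a\in C_b(\mathbb R_+;\dot B^{N/2-\beta}_{2,1}\cap\dot B^{N/2}_{2,1}),\qquad u\in C_b(\mathbb R_+;\dot B^{N/2-\beta}_{2,1})\cap L^1(\mathbb R_+;\dot B^{N/2+1}_{2,1}).\tag{3}$$

To my knowledge, this is still the best result for (1) at critical regularity. Bai, Tan and Xue [2] treat small smooth data. Choi and Jung [3] obtain estimates uniform in the Mach number, which for $1<\alpha<2$ require small data in $H^s$ with $s>N/2$.

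Two related systems are relevant.

* Replacing the right side of (1) by $-\Lambda^\alpha u$ gives the *hypo-viscous Navier–Stokes system*. For $N=1$, Liang, Luo and Yin [4] prove global existence for small data in (2). They list uniqueness for $1<\alpha<2$, and an $L^p$ theory, as open problems.
* For the classical compressible Navier–Stokes system, the critical $L^p$ theory with prescribed velocity is locally well posed for $p<2N$ [5] and ill posed for $p\ge2N$ [6, 7]. The global theory reaches $p<\min\{2N,6N/(N-1)\}$, by Guo–Song–Yang [8] and Chen–Guo [9].

### 1.2. Spaces and solutions

Fix a smooth radial $\chi\ge0$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Put $S_j=\chi(2^{-j}D)$ and $\Delta_j=S_{j+1}-S_j$. For $2\le q\le p<\infty$, set

$$s=N/p,\qquad Y=L^q\cap L^p,\qquad |f|_j=\begin{cases}2^{jN/q}\|f\|_Y,&j<0,\\ 2^{js}\|f\|_Y,&j\ge0.\end{cases}$$

Let $E^\sigma$ be the space of distributions $f=\sum_{j\in\mathbb Z}\Delta_jf$ with

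$$\|f\|_\sigma=\sum_j2^{\sigma j_+}|\Delta_jf|_j<\infty,\qquad j_+=\max(j,0).$$

It is a separable Banach space in which Schwartz functions are dense. If $q=p$, then $E^0=\dot B^{N/p}_{p,1}$. For a compact interval $I$, put

$$\mathbb E(I)=\big(C(I;E^0)\cap L^1(I;E^\omega)\big)\times\big(L^2(I;E^0)\cap L^1(I;E^1)\big),\qquad \mathbb E_T=\mathbb E([0,T]).$$

For a bounded symmetric kernel $k$ and a bounded Lipschitz field $v$, define

$$\langle\mathcal L[k]v,\varphi\rangle=\frac12\iint\phi(x-y)k(x,y)\,(v(x)-v(y))\cdot(\varphi(x)-\varphi(y))\,dx\,dy.$$

This converges absolutely for $\varphi\in W^{1,1}$. We have $\mathcal L[1]=\Lambda^\alpha$, and the alignment force is $-\mathcal L[\rho(x)\rho(y)]u$.

A *solution on $[0,T]$* is a pair $(a,u)\in\mathbb E_T$ with $\rho>0$ that satisfies (1) in distributions. The equation makes $m$ continuous in time as a distribution, so the initial value $(a_0,m_0)$ is meaningful.

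### 1.3. New results

Put $d=(N-1)(\frac12-\frac1q)$ and assume

$$\beta(1+2d)<1.\tag{4}$$

This places **no restriction on $p$**. It always holds for $q$ equal or close to $2$. It holds for every finite $q$ if $\alpha\le1+1/N$, in particular if $N=1$. Define

$$\mathcal N(f,g)=\sup_{j<0}2^{j(\frac Nq-\beta(1+2d))}\|\Delta_j(f,g)\|_{L^q}+\sum_{j\ge0}2^{js}\big(\|\Delta_jf\|_Y+2^{-j\beta}\|\Delta_jg\|_Y\big).$$

The $L^p$ part of the sum is the scaling-critical norm of $\dot B^{N/p}_{p,1}\times\dot B^{N/p-\beta}_{p,1}$. For $q<p$, the $L^q$ part lies below critical regularity and serves as a decay condition at spatial infinity.

**Theorem 1.** *Let $N\ge1$ and $2\le q\le p<\infty$ satisfy (4), and put $\theta=\beta(1+d)/\alpha$. There are $\varepsilon,C>0$ such that the following holds whenever $(a_0,m_0)\in E^0\times E^{-\beta}$ and $\mathcal N_0:=\mathcal N(a_0,m_0)\le\varepsilon$.*

*(a) System (1) has a global solution, which is unique in $\mathbb E_T$ for every $T$. It satisfies $\rho\ge1/2$ and*

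$$\|a(t)\|_0+\|m(t)\|_{-\beta}+\|(a,u)\|_{\mathbb E([t,t+1])}\le C\mathcal N_0(1+t)^{-\theta}.\tag{5}$$

*The map $(a_0,m_0)\mapsto(a,m)$ is continuous into $C([0,T];E^0\times E^{-\beta})$.*

*(b) Fix $S\ge s$, and let $\varepsilon,C$ also depend on $S$. Put $H(f,g)=\sum_{j\ge0}2^{jS}(\|\Delta_jf\|_{L^q}+2^{-j\beta}\|\Delta_jg\|_{L^q})$. If $H_0=H(a_0,m_0)$ is finite, of any size, then*

$$H(a(t),m(t))\le C(\mathcal N_0+H_0)(1+t)^{-\theta}.$$

*Both statements also hold for the hypo-viscous Navier–Stokes system.*

**Theorem 2.** *Let $N\ge2$, $P=\kappa\rho^\gamma$, $\gamma\ge1$, and $q=2\le p<\infty$. There is $\varepsilon>0$ such that (3) holds for all data in (2), of arbitrary size in those spaces, that satisfy $\mathcal N(a_0,\rho_0u_0)\le\varepsilon$.*

**Theorem 3.** *Let $q=2$.*

*(a) If $p<2N/\beta$ and $\mathcal N(a_0,u_0)\le1$, then $m_0=(1+a_0)u_0$ is well defined and $\mathcal N(a_0,m_0)\le C\mathcal N(a_0,u_0)$. Thus Theorem 1 applies when $\mathcal N(a_0,u_0)$ is small.*

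*(b) If $p\ge2N/\beta$, there are $c_0>0$ and Schwartz data with $\mathcal N(a_0^n,u_0^n)\to0$, none of which has a solution with $\|(a,u)\|_{\mathbb E_1}\le c_0$.*

**Comparison with Theorem A.** By Bernstein's inequality and Theorem 3(a) for $p=2$, the hypothesis of Theorem A implies ours with $q=2$, for each $p$. Our hypothesis is strictly weaker in the following ways.

1. *Dimension.* The case $N=1$ is included. This also answers the uniqueness question of [4], and its $L^p$ question for small data.

2. *Regularity.* For $N\ge2$, it suffices that $\|a_0\|_{L^2\cap C^\vartheta}+\|u_0\|_{L^2\cap L^r}$ be small for some $\vartheta>0$ and finite $r>N/\beta$. To see this, choose $q\in(2,r]$ satisfying (4), then $p\ge r$ with $N/p<\vartheta(1-2/q)$, and use the Hölder and Bernstein inequalities. Theorem A requires $N/2$ derivatives of the density.

3. *Size.* Let $f$ be Schwartz with compact spectrum, and let $\delta>0$. For large $\lambda$, the data $a_0=Af\cos\lambda x_1$, $m_0=Bf\cos(\lambda x_1)e_1$ are allowed when $|A|\ll\lambda^{-\delta}$ and $|B|\ll\lambda^{\beta-\delta}$. Theorem A needs $|A|\ll\lambda^{-N/2}$ and $|B|\ll\lambda^{\beta-N/2}$.

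4. *Low frequencies.* For $q=2$, the space $\dot B^{N/2-\beta}_{2,1}$ is replaced by $\dot B^{N/2-\beta}_{2,\infty}$. The rate in (5) is then $1-1/\alpha$, the endpoint excluded from the first decay estimate of [1, Theorem 1.2].

I do not claim that (4) is optimal.

**Method.** We solve the local problem by contraction in Lagrangian coordinates, following Danchin [5]; see [10] for fractional incompressible flows. Two ingredients remove the restriction on $p$. Lemma 3 estimates the alignment operator using only its symmetry. Lemma 4 treats the rough weight in $\partial_t(\rho_0v)$ by a density-weighted Littlewood–Paley decomposition. It borrows Favre's averaging from turbulence theory and the commutator of Constantin–E–Titi [11].

We then iterate the local result. At low frequencies we use the momentum and $L^q$ wave estimates, as in [8, 9], with time weights in the style of Kato.

## 2. Products and changes of variables

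To prove both parts of Theorem 1 at once, in Sections 2–5 we add the term $\zeta2^{jS}\|f\|_{L^q}$ to $|f|_j$ for $j\ge0$. Here $\zeta\in[0,1]$ is a parameter, and **all constants are independent of $\zeta$**. The norms $|\cdot|_j$ are translation invariant and satisfy

$$\|\Delta_jf\|_{L^\infty}\lesssim|\Delta_jf|_j,\qquad |fg|_j\le\|f\|_{L^\infty}|g|_j,\qquad 2^s|f|_j\le|f|_{j+1}\lesssim|f|_j.\tag{6}$$

In particular, $E^0\subset C_0$, $E^1\subset C^1_b$ and $E^{-\beta}\subset(W^{1,1})'$.

We use Bony's decomposition $fg=T_fg+T_gf+R(f,g)$, where

$$T_fg=\sum_kS_{k-2}f\,\Delta_kg,\qquad R(f,g)=\sum_k\Delta_kf\,\tilde\Delta_kg,\qquad\tilde\Delta_k=\sum_{|l-k|\le2}\Delta_l.$$

**Lemma 1.** *We have*

$$\|T_fg\|_{\sigma+\sigma'}\lesssim\|f\|_{\sigma'}\|g\|_\sigma\quad(\sigma'\le0),\qquad\|R(f,g)\|_{\sigma+\sigma'}\lesssim\|f\|_{\sigma'}\|g\|_\sigma\quad(\sigma+\sigma'\ge0).$$

*Proof.* By spectral localization and (6),

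$$|\Delta_jT_fg|_j\lesssim\sum_{|k-j|\le4}\|S_{k-2}f\|_{L^\infty}|\Delta_kg|_k,\qquad|\Delta_jR(f,g)|_j\lesssim\sum_{k\ge j-4}2^{-s(k-j)}\|\Delta_kf\|_{L^\infty}|\tilde\Delta_kg|_k.$$

For $\sigma'\le0$ we have $\|S_kf\|_{L^\infty}\lesssim2^{-\sigma'k_+}\|f\|_{\sigma'}$. The same bound holds for $\Delta_kf$ and any $\sigma'$. Multiply by $2^{(\sigma+\sigma')j_+}$ and sum, using $s>0$. ∎

Thus $E^0$ is a Banach algebra, and $\|fg\|_\sigma\lesssim\|f\|_0\|g\|_\sigma+\|f\|_\sigma\|g\|_0$ for $\sigma\ge0$.

For a family $f=(f_h)$ of elements of $E^0$, indexed by any set, define

$$[\![f]\!]=\sum_j\sup_h|\Delta_jf_h|_j.$$

Taking suprema in the proof above gives $[\![fg]\!]\lesssim[\![f]\!][\![g]\!]$.

Let $\Phi$ be analytic near $0$, in one or several variables, with $\Phi(0)=0$. By its power series, $f\mapsto\Phi(f)$ is Lipschitz on a small ball of either algebra. Also $\|\Phi(f)\|_\omega\lesssim\|f\|_\omega$ when $\|f\|_0$ is small.

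If $\operatorname{div}b=0$, then $\operatorname{div}(\pi b)=\operatorname{div}(T_b\pi+R(b,\pi))+T_{\nabla\pi}\cdot b$. Since $\omega-1=-\beta$, Lemma 1 gives

$$\|\operatorname{div}(\pi b)\|_{-\beta}\lesssim\|b\|_0\|\pi\|_\omega.\tag{7}$$

For a $C^1$ diffeomorphism $X$, define $X_\#n$ by $\langle X_\#n,\varphi\rangle=\langle n,\varphi\circ X\rangle$.

**Lemma 2.** *There is $\delta_1>0$ such that, if $\|Z\|_1\le\delta_1$, then $X=\mathrm{id}+Z$ is a $C^1$ diffeomorphism and*

$$\|f\circ X^{\pm1}\|_\sigma\lesssim\|f\|_\sigma\quad(0\le\sigma\le1),\qquad\|X_\#n\|_{-\beta}\lesssim\|n\|_{-\beta}.$$

*The map $(Z,f)\mapsto f\circ X^{-1}$ is continuous from $E^1\times E^0$ to $E^0$. The map $(Z,n)\mapsto X_\#n$ is continuous from $E^1\times E^{-\beta}$ to $E^{-\beta}$.*

*Proof.* For small $\delta_1$ we have $\|\nabla Z\|_{L^\infty}\le1/2$, so $X$ is a diffeomorphism.

First let $Z,f,n$ be Schwartz. For $\tau\in[0,1]$, put $X_\tau=\mathrm{id}+\tau Z$ and $V=Z\circ X_\tau^{-1}$. The Schwartz functions $g=f\circ X_\tau^{-1}$ and $\nu=(X_\tau)_\#n$ solve

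$$
\begin{aligned}
\partial_\tau g+T_V\cdot\nabla g&=-T_{\nabla g}\cdot V-R(V,\nabla g),\\
\partial_\tau\nu+T_V\cdot\nabla\nu&=-T_{\operatorname{div}V}\nu-\operatorname{div}(T_\nu V+R(V,\nu)).
\end{aligned}
$$

By Lemma 1, the right sides are bounded by $C\|V\|_1\|g\|_\sigma$ in $E^\sigma$ and by $C\|V\|_1\|\nu\|_{-\beta}$ in $E^{-\beta}$.

The operator $[\Delta_j,W]$ has norm $\lesssim2^{-j}\|\nabla W\|_{L^\infty}$ on every $L^r$. Also $\|S_{k-2}V-S_jV\|_{L^\infty}\lesssim2^{-j}\|\nabla V\|_{L^\infty}$ for $|k-j|\le4$. Hence

$$|\Delta_j(T_V\cdot\nabla g)-S_jV\cdot\nabla\Delta_jg|_j\lesssim\|\nabla V\|_{L^\infty}\sum_{|k-j|\le4}|\Delta_kg|_k.$$

Apply the $L^q$ and $L^p$ transport estimates to each block, sum, and use Gronwall's inequality. Between any two values of $\tau$, the norms $\|g\|_\sigma$ and $\|\nu\|_{-\beta}$ change by at most a factor $\exp(C\int\|V\|_1d\tau)$.

Taking $f=Z$, so that $g=V$, a continuity argument gives $\|V\|_1\le2\|Z\|_1$. The bounds for $f\circ X^{-1}$ and $X_\#n$ follow. The bound for $f\circ X$ follows by starting from $g|_{\tau=0}=f\circ X$ and estimating backward from $\tau=1$. Approximation and Fatou's lemma extend the bounds to general $Z$, and density extends them to general $f,n$.

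By these uniform bounds, it suffices to check continuity in $Z$ for Schwartz $f,n$. The map $Z\mapsto f\circ X^{-1}$ is continuous into $Y$ and bounded in $E^1$, hence continuous into $E^0$. The second claim then follows from $X_\#n=(n/\det\nabla X)\circ X^{-1}$. ∎

## 3. Three linear estimates

Write $\delta_hv=v(\cdot+h)-v$ and $D_hv=\delta_hv/|h|$. By the fundamental theorem of calculus,

$$[\![(D_hv)_h]\!]\lesssim\|v\|_1.\tag{8}$$

We identify a kernel $k$ with the family $k_h(x)=k(x,x+h)$, $h\ne0$.

**Lemma 3 (alignment operator).** *For symmetric $k$,*

$$\|\mathcal L[k]v\|_{-\beta}+\sum_j2^{-j}|\Delta_j\mathcal L[k]v|_j\lesssim[\![k]\!]\,\|v\|_1.$$

*Proof.* By definition, $\mathcal L[k]v=\frac12\int\phi(h)\,\delta_{-h}(k_h\delta_hv)\,dh$. Therefore

$$|\Delta_j\mathcal L[k]v|_j\lesssim\int|h|^{-N-\beta}\min(1,2^j|h|)\,|\Delta_j(k_hD_hv)|_j\,dh.\tag{9}$$

Since $0<\beta<1$, the right side is $\lesssim2^{j\beta}\sup_h|\Delta_j(k_hD_hv)|_j$. The first bound follows from (8) and the algebra property of $[\![\cdot]\!]$. The same computation gives $\|S_j\mathcal L[k]v\|_{L^\infty}=O(2^{j\beta})$, so $\mathcal L[k]v$ is the sum of its blocks.

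For the second bound, use $\min(1,2^j|h|)\le2^j|h|$ in (9). The sum is then at most

$$C\int|h|^{-N-\beta}\|k_h\delta_hv\|_0\,dh\lesssim[\![k]\!]\|v\|_1\int|h|^{-N-\beta}\min(1,|h|)\,dh,$$

and the last integral is finite. ∎

For large $p$, division by $\rho_0$ is not bounded on $E^{-\beta}$. The following operator replaces it.

**Lemma 4 (division by the density).** *Let $\rho_0=1+a_0$ with $\|a_0\|_0$ small. Define*

$$Qn=S_0n+\sum_{j\ge0}\Delta_j\Big(\frac{S_{j+2}n}{S_{j+2}\rho_0}\Big),\qquad Mv=Q(\rho_0v).$$

*Then*

$$\|Qn-n\|_{-\beta}\lesssim\|a_0\|_0\|n\|_{-\beta},\qquad\|Mv-v\|_\sigma\lesssim\|a_0\|_0\|v\|_\sigma\quad(\sigma=0,1).$$

*Thus $Q$ and $M$ are invertible on these spaces. They depend continuously on $a_0$ in operator norm.*

*Proof.* The family $b_j=1/S_{j+2}\rho_0-1$, $j\ge0$, satisfies $[\![b]\!]\lesssim\|a_0\|_0$. Since $\Delta_jS_{j+2}=\Delta_j$,

$$Qn-n=\sum_{j\ge0}\Delta_j(b_jS_{j+2}n).$$

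Split $S_{j+2}n=S_{j-2}n+\sum_{l=j-2}^{j+1}\Delta_ln$. Spectral localization gives

$$|\Delta_j(b_jS_{j+2}n)|_j\lesssim\|S_{j-2}n\|_{L^\infty}\sum_{|l-j|\le2}|\Delta_lb_j|_l+\|b_j\|_{L^\infty}\sum_{|l-j|\le2}|\Delta_ln|_l.$$

Multiply by $2^{-j\beta}$, use $\|S_{j-2}n\|_{L^\infty}\lesssim2^{j\beta}\|n\|_{-\beta}$, and sum. This proves the bound for $Q$.

Next put $r_j(f,g)=S_{j+2}(fg)-S_{j+2}f\,S_{j+2}g$. Then

$$Mv-v=S_0(a_0v)+\sum_{j\ge0}\Delta_j\big((1+b_j)\,r_j(a_0,v)\big).$$

The first term has $E^1$ norm $\lesssim\|a_0\|_0\|v\|_0$. By the spectral supports, $r_j(S_ja_0,S_jv)=0$. Hence

$$r_j(a_0,v)=r_j(S_ja_0,v-S_jv)+r_j(a_0-S_ja_0,v).$$

For the last term we use the identity $r_j(f,v)=[S_{j+2},v]f+(v-S_{j+2}v)S_{j+2}f$. We obtain

$$|r_j(a_0,v)|_j\lesssim\|a_0\|_{L^\infty}|v-S_jv|_j+\min\big(\|v\|_{L^\infty},2^{-j}\|\nabla v\|_{L^\infty}\big)|a_0-S_ja_0|_j.$$

By (6), $\sum_{j\ge0}2^{j\sigma}|f-S_jf|_j\lesssim\|f\|_\sigma$ for $\sigma\ge0$. This proves both bounds for $M$.

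The same estimates give continuity in $a_0$, because $r_j$ is bilinear and $a_0\mapsto b$ is Lipschitz for $[\![\cdot]\!]$. ∎

Let $\mathcal G(t)$ be the semigroup of the system

$$\partial_t\pi+\operatorname{div}w=F,\qquad\partial_tw+\Lambda^\alpha w+\nabla\pi=G.\tag{10}$$

**Lemma 5.** *(a) Uniformly for $T\le1$, the solution of (10) satisfies*

$$\|(\pi,w)\|_{\mathbb E_T}+\|w\|_{C([0,T];E^{-\beta})}\lesssim\|\pi_0\|_0+\|w_0\|_{-\beta}+\|F\|_{L^1_TE^0}+\|G\|_{L^1_TE^{-\beta}}.$$

*(b) For each $j_1$ there are $C,c>0$ such that, for $j\le j_1$ and $t\ge0$,*

$$|\mathcal G(t)\Delta_jU|_j\le C(1+2^jt)^de^{-c2^{j\alpha}t}|\Delta_jU|_j.$$

*Proof.* A multiplier localized to $|\xi|\sim2^j$ has a kernel whose $L^1$ norm is controlled by the $C^{N+1}$ norm of its rescaled symbol. We use this fact throughout.

Take $F=G=0$. The solenoidal part of $w$ evolves by $e^{-t\Lambda^\alpha}$. Put $r=|\xi|$, and let $\lambda_\pm$ be the roots of $\lambda^2-r^\alpha\lambda+r^2=0$. When they are distinct,

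$$\hat\pi=y_++y_-,\qquad\widehat{\operatorname{div}w}=\lambda_+y_++\lambda_-y_-,\qquad y_\pm=\pm e^{-t\lambda_\pm}\frac{\widehat{\operatorname{div}w_0}-\lambda_\mp\hat\pi_0}{\lambda_+-\lambda_-}.\tag{11}$$

(a) For large $r$, both $r^{-\alpha}\lambda_+$ and $r^{-\omega}\lambda_-$ are smooth functions of $r^{-2\beta}$ that are close to $1$. Put $B_j=|\Delta_j\pi_0|_j+2^{-j\beta}|\Delta_jw_0|_j$. For $j\ge j_0$, with $j_0$ large, (11) gives

$$|\Delta_j\pi|_j\lesssim e^{-c2^{j\omega}t}B_j,\qquad2^j|\Delta_jw|_j\lesssim\big(2^{j\alpha}e^{-c2^{j\alpha}t}+2^{j\omega}e^{-c2^{j\omega}t}\big)B_j.$$

On the blocks $j<j_0$ the generator is uniformly bounded, so $\mathcal G(t)$ is uniformly bounded there for $t\le1$.

Take time norms and sum over $j$. The $L^2E^0$ bound uses $\alpha<2$. Time continuity follows by dominated convergence, and Duhamel's formula handles $F$ and $G$.

(b) For $j\le j_1$, Bernstein's inequality gives $|\Delta_jf|_j\approx2^{jN/q}\|\Delta_jf\|_{L^q}$, so we may work in $L^q$.

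For small $r$, we have $\lambda_\pm=\pm ir+r^\alpha\mu_\pm(r^\beta)$, where $\mu_\pm$ is smooth near $0$ and $\operatorname{Re}\mu_\pm=1/2$. By (11), the acoustic part of $\mathcal G(t)\Delta_j$ is then a sum of the operators $e^{\mp it\Lambda}$ composed with multipliers of norm $\lesssim e^{-c2^{j\alpha}t}$.

By Miyachi [12] and Peral [13], $e^{\pm i\Lambda}(1-\Delta)^{-d/2}$ is bounded on $L^q$. Rescaling gives

$$\|e^{\pm it\Lambda}\Delta_jf\|_{L^q}\lesssim(1+2^jt)^d\|\Delta_jf\|_{L^q}.$$

This proves (b) for all but finitely many $j\le j_1$. On each remaining annulus, the symbol of the generator is smooth and its eigenvalues have negative real parts. Its exponential therefore decays exponentially, together with its $\xi$-derivatives. ∎

## 4. Local theory

**Proposition 6.** *There are $\delta_0,C_0>0$ with the following properties.*

*(i) If $x_0=\|a_0\|_0+\|m_0\|_{-\beta}\le\delta_0$, there is a solution on $[0,1]$ with*

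$$\|(a,u)\|_{\mathbb E_1}+\|m\|_{C([0,1];E^{-\beta})}\le C_0x_0.$$

*The pair $(a,m)$ depends continuously on the data in $C([0,1];E^0\times E^{-\beta})$.*

*(ii) Every solution with these data agrees with this one on some interval $[0,\tau]$, $\tau>0$.*

*(iii) Conversely, every solution with $\|(a,u)\|_{\mathbb E_1}\le\delta_0$ satisfies $\|m_0\|_{-\beta}\le C_0\|(a,u)\|_{\mathbb E_1}$.*

*Proof.* **Step 1: the Lagrangian system.** Given a field $v$, put

$$Z=\int_0^tv\,dt',\qquad X=\mathrm{id}+Z,\qquad J=\det\nabla X,\qquad\mathsf C=J(\nabla X)^{-T}.$$

The rows of $\mathsf C$ are divergence free by Piola's identity, and $\partial_tJ=\mathsf C:\nabla v$.

For small $\pi$, define $\bar\rho$ by $P(\bar\rho)=P(1)+\pi$, and put $\Gamma(\pi)=\bar\rho P'(\bar\rho)$. Then $\Gamma$ is analytic and $\Gamma(0)=1$. Consider

$$
\begin{aligned}
\partial_t\pi+\operatorname{div}v&=F:=\big(I-\Gamma(\pi)J^{-1}\mathsf C\big):\nabla v,\\
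\partial_t(\rho_0v)+\Lambda^\alpha v+\nabla\pi&=G:=-\mathcal L[k]v-\operatorname{div}\big(\pi(\mathsf C-I)\big).
\end{aligned}\tag{12}
$$

The data are $\pi_0=P(\rho_0)-P(1)$ and $(\rho_0v)(0)=m_0$, and the kernel is

$$k(x,y)=\rho_0(x)\rho_0(y)\Big(\frac{|x-y|}{|X(x)-X(y)|}\Big)^{N+\alpha}-1.\tag{13}$$

For small $(\pi,v)\in\mathbb E_T$, the equations (12) are equivalent to (1) for $\rho=\bar\rho\circ X^{-1}$ and $u=v\circ X^{-1}$. We check this for each equation.

The first equation says that $\partial_t(\bar\rho J)=0$, that is, $\rho=X_\#\rho_0$. This is the unique bounded solution of the continuity equation with velocity $u\in L^1_TC_b^1$.

For the second equation, let $\psi(t,x)=\varphi(t,X(t,x))$. Changing variables gives

$$
\begin{aligned}
\int\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)&=\int\rho_0v\cdot\partial_t\psi,\\
\int(P(\rho)-P(1))\operatorname{div}\varphi&=\int\pi\,\mathsf C:\nabla\psi,\\
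\langle\mathcal L[\rho(x)\rho(y)]u,\varphi\rangle&=\langle\mathcal L[1+k]v,\psi\rangle.
\end{aligned}
$$

By mollification, both weak formulations admit compactly supported test functions in $C_tC^1_x$ whose time derivative is in $L^2$. This class contains smooth test functions composed with $X^{\pm1}$, so the equivalence follows. Note also that

$$m=X_\#(\rho_0v).\tag{14}$$

**Step 2: contraction.** Let $T\le1$ and $\|(\pi,v)\|_{\mathbb E_T}\lesssim r$, with $r$ small. Then $\|Z\|_{C_TE^1}\lesssim r$. The quantities $\mathsf C-I$ and $I-\Gamma(\pi)J^{-1}\mathsf C$ are analytic in $(\pi,\nabla Z)$ and vanish at the origin. So they are $O(r)$ in $C_TE^0$ and Lipschitz in $(\pi,v)$. Moreover,

$$k_h=\rho_0\,\rho_0(\cdot+h)\Big(1+2\frac h{|h|}\cdot D_hZ+|D_hZ|^2\Big)^{-(N+\alpha)/2}-1.$$

By (8) and the algebra property, $[\![k]\!]\lesssim\|a_0\|_0+r$, and $k$ is Lipschitz in $Z\in E^1$ for this norm.

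Lemma 3 and (7) now show that the map

$$(\pi,v)\mapsto(F,G)\in L^1_TE^0\times L^1_TE^{-\beta}$$

vanishes at $0$ and has Lipschitz constant $O(\|a_0\|_0+r)$.

Set $w=Mv=Q(\rho_0v)$, and apply the time-independent isomorphism $Q$ to the second equation of (12). With $v=M^{-1}w$, the system becomes

$$
\begin{aligned}
\partial_t\pi+\operatorname{div}w&=F+\operatorname{div}(w-v),\\
\partial_tw+\Lambda^\alpha w+\nabla\pi&=QG+\Lambda^\alpha(w-v)+(I-Q)(\Lambda^\alpha v+\nabla\pi),
\end{aligned}\tag{15}
$$

with data $(\pi_0,Qm_0)$. By Lemma 4, the right sides still vanish at $0$ and have Lipschitz constant $O(\|a_0\|_0+r)$ as functions of $(\pi,w)\in\mathbb E_T$.

Fix $r$ small, and then $\delta_0\ll r$. By Lemma 5(a), solving (10) with these right sides defines a contraction on the ball of radius $r$ in $\mathbb E_T$. Its fixed point has norm $O(x_0)$, and $\rho_0v=Q^{-1}w$ is $O(x_0)$ in $C_TE^{-\beta}$.

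The contraction depends continuously on $(a_0,m_0)$. Hence so does $(Z,\pi,\rho_0v)\in C_T(E^1\times E^0\times E^{-\beta})$. Take $T=1$. Step 1, Lemma 2 and (14) give (i).

**Step 3: uniqueness and the converse.** Let $(a,u)$ be any solution with $\|(a,u)\|_{\mathbb E_\tau}\le2\delta_0$, where $\tau\le1$. Its flow is the uniform limit of the Picard iterates

$$Z^0=0,\qquad Z^{n+1}=\int_0^tu\circ(\mathrm{id}+Z^n)\,dt'.$$

By Lemma 2 and induction, $\|Z^n(t)\|_1\le C\|u\|_{L^1_\tau E^1}\le\delta_1$. Fatou's lemma gives the same bound for the limit $Z$. Hence $(\pi,v)=(P(\rho)-P(1),u)\circ X$ satisfies

$$\|(\pi,v)\|_{\mathbb E_\tau}\lesssim\|(a,u)\|_{\mathbb E_\tau}.$$

Here the time continuity of $\pi$ follows from $\rho\circ X=\rho_0/J$.

By Step 1, $(\pi,v)$ solves (12). By Step 2,

$$\|\rho_0v\|_{W^{1,1}(0,\tau;E^{-\beta})}\lesssim\|(a,u)\|_{\mathbb E_\tau}.$$

Formula (14) and Lemma 2 identify $(\rho_0v)(0)$ with $m_0$. Taking $\tau=1$ proves (iii).

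For (ii), every solution satisfies $\|(a,u)\|_{\mathbb E_\tau}\to\|a_0\|_0\le\delta_0$ as $\tau\to0$. So for small $\tau$, the pair $(\pi,Mv)$ solves (15) and lies in the ball of radius $r$. It is therefore the fixed point of Step 2. ∎

For the hypo-viscous system, replace $\rho_0(x)\rho_0(y)$ in (13) by $J(x)J(y)$. The estimates for $k$, and the rest of the proof, are unchanged.

## 5. Proof of Theorem 1

We may assume $\mathcal N_0>0$. Take $\zeta=0$ for part (a), and $\zeta=\mathcal N_0/(\mathcal N_0+H_0)$ for part (b). In both cases,

$$\|a_0\|_0+\|m_0\|_{-\beta}\lesssim\mathcal N_0.$$

Condition (4) says exactly that $\theta<1/2$.

**Low frequencies.** The pair $U=(a,m)$ solves (10) with $F=0$ and with $G$ equal to

$$\mathcal R=-\operatorname{div}(\rho u\otimes u)-\nabla\big(P(\rho)-P(1)-a\big)+\Lambda^\alpha(au)-\mathcal L[\rho(x)\rho(y)-1]u.$$

The last term is absent in the hypo-viscous case. Fix $j_1\ge0$, to be chosen below. As long as $\|a\|_0$ is small, Lemmas 1 and 3 give

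$$\sum_{j\le j_1}2^{-j}|\Delta_j\mathcal R|_j\le C_{j_1}g,\qquad g:=\|a\|_0^2+\|u\|_0^2+\|a\|_0\|u\|_1.\tag{16}$$

For $j\le j_1$, the data satisfy $|\Delta_jU_0|_j\lesssim2^{j\beta(1+2d)}\mathcal N_0$. Splitting at $2^{j\alpha}t=1$ gives

$$
\begin{aligned}
\sum_{j\le j_1}2^{j\beta(1+2d)}(1+2^jt)^de^{-c2^{j\alpha}t}&\le C_{j_1}(1+t)^{-\theta},\\
\sup_{j\le j_1}2^j(1+2^jt)^de^{-c2^{j\alpha}t}&\le C_{j_1}(1+t)^{\theta-1}.
\end{aligned}
$$

Duhamel's formula and Lemma 5(b) therefore yield

$$\sum_{j\le j_1}|\Delta_jU(t)|_j\le C_{j_1}\Big(\mathcal N_0(1+t)^{-\theta}+\int_0^t(1+t-\tau)^{\theta-1}g(\tau)\,d\tau\Big).\tag{17}$$

**Iteration.** We construct times $t_0=0$ and $t_{n+1}\in[t_n+\frac12,t_n+1]$, and a solution on $[0,t_n]$, such that

$$x_n:=\|a(t_n)\|_0+\|m(t_n)\|_{-\beta}\le K\mathcal N_0(n+1)^{-\theta}.\tag{18}$$

This holds for $n=0$ if $K$ is large. Suppose it holds up to $n$, and that $K\varepsilon\le\delta_0$. Proposition 6 extends the solution to $[t_n,t_n+1]$, with

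$$\int_{t_n}^{t_n+1}g\,dt\lesssim x_n^2,\qquad\int_{t_n}^{t_n+1}\big(\|a\|_\omega+\|m\|_0\big)dt\lesssim x_n.$$

Choose $t_{n+1}\in[t_n+\frac12,t_n+1]$ with

$$\|a(t_{n+1})\|_\omega+\|m(t_{n+1})\|_0\le C_1x_n.$$

The constant $C_1$ does not depend on $j_1$, $K$ or $n$. The frequencies $j>j_1$ contribute at most $C_12^{-j_1\min(\omega,\beta)}x_n$ to $x_{n+1}$. Fix $j_1$ so that this is at most $x_n/4$. Then (17) gives

$$x_{n+1}\le\frac{x_n}4+C_2\mathcal N_0(n+2)^{-\theta}+C_2\sum_{i=0}^n(n+1-i)^{\theta-1}x_i^2.$$

Since $0<\theta<1/2$, splitting the sum at $i=n/2$ shows that

$$\sum_{i=0}^n(n+1-i)^{\theta-1}(i+1)^{-2\theta}\le C_3(n+2)^{-\theta}.$$

Hence

$$x_{n+1}\le\big(K/2+C_2+C_2C_3K^2\varepsilon\big)\mathcal N_0(n+2)^{-\theta}.$$

Choose $K\ge4C_2$, and then $\varepsilon$ with $C_2C_3K\varepsilon\le1/4$. This closes the induction.

Since $n/2\le t_n\le n$, the solution is global, and (5) follows from (18) and Proposition 6. After decreasing $\varepsilon$, we have $\rho\ge1/2$ and $\|a(t)\|_0+\|m(t)\|_{-\beta}\le\delta_0$ for all $t$.

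**Uniqueness and continuity.** Take another solution on $[0,T]$ with the same data. Let $T_*$ be the supremum of the times up to which the two agree. By continuity in distributions, they have the same $(a,m)$ at $T_*$. If $T_*<T$, Proposition 6(ii) extends the agreement beyond $T_*$, a contradiction.

Continuous dependence follows by applying Proposition 6(i) on successive unit intervals.

**Part (b).** By uniqueness, the solution constructed with $\zeta>0$ is the one constructed with $\zeta=0$. Estimate (5) in the modified norms gives $\zeta H(a(t),m(t))\le C\mathcal N_0(1+t)^{-\theta}$, which is the claim. ∎

## 6. Proof of Theorem 2

Write $B=\dot B^{N/2-\beta}_{2,1}$. We use the standard product law $\|fg\|_B\lesssim\|f\|_{\dot B^{N/2}_{2,1}}\|g\|_B$; see [1, Lemma 2.1]. It gives $m_0\in B$.

Apply Section 5 with $q=2$, $S=N/2$ and $\zeta>0$. Then $E^0=\dot B^{N/2}_{2,1}$ with equivalent norms, and $u\in L^1_{\rm loc}([0,\infty);\dot B^{N/2+1}_{2,1})$. The high frequencies of $(a,m)$ are continuous in $\dot B^{N/2}_{2,1}\times B$ and tend to zero there.

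At low frequencies, $\mathcal G(t)U_0$ is continuous in $B$ and tends to zero. This follows from Lemma 5(b) with $d=0$ and dominated convergence.

By (16), the low-frequency Duhamel term is also continuous in $B$. Its norm is at most

$$C\int_0^t\sup_{j\le0}\big(2^{j\omega}e^{-c2^{j\alpha}(t-\tau)}\big)g(\tau)\,d\tau\lesssim\int_0^t(1+t-\tau)^{-\omega/\alpha}g(\tau)\,d\tau\lesssim\mathcal N_0^2.$$

The last step uses $\int_t^{t+1}g\lesssim\mathcal N_0^2(1+t)^{-2\beta/\alpha}$ and $\omega/\alpha+2\beta/\alpha=1$.

Now write $u=m+(\rho^{-1}-1)m$ and apply the product law. We find that $(a,u)$ is continuous with values in the space (2), and that its norm there is at most $C\mathcal N_0^2+o(1)$ as $t\to\infty$.

For small $\varepsilon$, Theorem A therefore applies from some large time $T$. Its solution belongs to $\mathbb E(I)$ on compact intervals, by interpolation and the density bound in [1, Theorem 4.1]. By the uniqueness argument of Section 5, it equals ours for $t\ge T$. This proves (3). ∎

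## 7. Proof of Theorem 3

Here $q=2$ and $\zeta=0$.

**(a)** Put $A=\mathcal N(a_0,u_0)$. The assumption on $p$ means $2s>\beta$.

By Lemma 1, both paraproducts of $a_0$ and $u_0$ have $E^{-\beta}$ norm $\lesssim A^2$. For $j<0$, their $j$-th blocks have $L^2$ norm $\lesssim A\sum_{|k-j|\le4}\|\Delta_k(a_0,u_0)\|_{L^2}$. So they contribute $O(A^2)$ to $\mathcal N$.

For the remainder, let $R_k=\Delta_ka_0\,\tilde\Delta_ku_0$. The Bernstein and Hölder inequalities give

$$\|\Delta_jR_k\|_Y\lesssim2^{js}\|\Delta_ka_0\|_{L^p}\|\tilde\Delta_ku_0\|_Y.$$

Since $\sum_{0\le j\le k+4}2^{j(2s-\beta)}\lesssim2^{k(2s-\beta)}$, the high frequencies contribute $O(A^2)$.

Finally, $\|R_k\|_{L^1}\lesssim A^22^{-k(N-\beta)}$ for $k<0$, and $\|R_k\|_{L^1}\lesssim A^22^{-k(2s-\beta)}$ for $k\ge0$. Hence, for $j<0$,

$$2^{j(N/2-\beta)}\|\Delta_jR(a_0,u_0)\|_{L^2}\lesssim2^{j(N-\beta)}\sum_{k\ge j-4}\|R_k\|_{L^1}\lesssim A^2.$$

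This proves (a).

**(b)** Now $2s\le\beta$. By Proposition 6(iii), it suffices to find, for each small $\epsilon>0$, Schwartz data with $\mathcal N(a_0,u_0)\lesssim\epsilon$ and $\|m_0\|_{-\beta}$ arbitrarily large. We then take $c_0=\delta_0$.

Let $f$ be a real Schwartz function with compact spectrum and $\|f\|_Y=1$. Put

$$a_0=\epsilon\lambda^{-s}f\cos\lambda x_1,\qquad u_0=\epsilon\lambda^{\beta-s}f\cos(\lambda x_1)\,e_1.$$

For $\lambda$ large depending on $f$, we have $\mathcal N(a_0,u_0)\le C\epsilon$, with $C$ independent of $f$. The momentum $m_0$ is the sum of $\frac12\epsilon^2\lambda^{\beta-2s}f^2e_1$ and terms with frequencies of size $\lambda$. Hence

$$\|m_0\|_{-\beta}\ge\tfrac12\epsilon^2\lambda^{\beta-2s}\|f^2\|_{-\beta}.$$

If $2s<\beta$, let $\lambda\to\infty$.

If $2s=\beta$, it remains to show that $\|f^2\|_{-\beta}$ is unbounded over such $f$. We have

$$
\begin{aligned}
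\int_{|x|<1}f^2|x|^{\beta-N}dx&\lesssim\sum_{k\ge0}2^{k(N-\beta)}\int f^2\chi(2^kx)\,dx\\
&\lesssim\sum_{k\ge0}\sum_j2^{-k\beta}\min(1,2^{k-j})\|\Delta_j(f^2)\|_{L^\infty}\lesssim\|f^2\|_{-\beta}.
\end{aligned}
$$

If the right side were bounded, density and Fatou's lemma would make the left side finite for every real $f\in Y$. But consider

$$f=|x|^{-\beta/2}\big(\log(1/|x|)\big)^{-1/2}\mathbf 1_{|x|<1/2}.$$

This function lies in $Y$ because $p=2N/\beta>2$, and the left side is infinite for it. This contradiction completes the proof. ∎
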